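# The double shuffle torsor is determined by cyclic words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez and Furusho describe the double shuffle torsor by comparison isomorphisms of a prescribed shape which, after a Gamma-function correction, intertwine the Betti and de Rham harmonic coproducts. We show that neither the shape nor the correction has to be prescribed, and that compatibility on cyclic words is enough. The infinitesimal form of this theorem holds for every finite abelian group. It implies that the cyclotomic module and algebra stabilizers are equal, and that their elements satisfy Enriquez's octagon and special derivation conditions. In contrast, we prove that at every level $N\ge2$ the double shuffle and distribution relations do not imply the mixed pentagon equation.

## 1. Introduction

For an algebra $A$, write $|A|=A/[A,A]$ for its space of cyclic words. If $A$ is complete, we divide by the closure of $[A,A]$. The coproduct of a bialgebra $A$ descends to $|A|$.

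### 1.1. Level one

Let $\mathbf k$ be a commutative $\mathbb Q$-algebra. Let $\mathcal V^{\rm DR}=\mathbf k\langle\langle e_0,e_1\rangle\rangle$, and let $\mathcal V^{\rm B}$ be the completed group algebra of the free group on $X_0,X_1$. The subalgebras
$$\mathcal W^{\rm DR}=\mathbf k\oplus\mathcal V^{\rm DR}e_1,\qquad \mathcal W^{\rm B}=\mathbf k\oplus\mathcal V^{\rm B}(X_1-1)$$
carry the harmonic coproducts of [EF1]. For $\mu\in\mathbf k^\times$ and group-like $\Phi$, put
$$\mathrm{comp}_{(\mu,\Phi)}:\mathcal V^{\rm B}\to\mathcal V^{\rm DR},\qquad X_0\mapsto\Phi e^{\mu e_0}\Phi^{-1},\quad X_1\mapsto e^{\mu e_1}.$$

The main theorem of [EF2] has three parts.

- (a) Associators lie in the double shuffle torsor $\mathsf{DMR}^{\rm DR,B}(\mathbf k)$.
- (b) This torsor is cut out of the *module stabilizer* by linear and quadratic conditions on $\Phi$.
- (c) The module stabilizer lies in the *algebra stabilizer*. The latter is the set of $(\mu,\Phi)$ for which $\mathrm{Ad}_{\Gamma_\Phi(-e_1)^{-1}}\circ\mathrm{comp}_{(\mu,\Phi)}$ intertwines the coproducts of $\mathcal W^{\rm B}$ and $\mathcal W^{\rm DR}$.

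Part (a) was first proved in [F1]; see [Ma] for a recent geometric proof. The best previous improvement of (b) and (c) is [EF3], which shows that the two stabilizers are equal.

Let $\mathcal I^{\rm DR}$ and $\mathcal I^{\rm B}$ be the closed ideals generated by $e_1$ and $X_1-1$. On each side, $|\mathcal W|$ is identified with the image of $\mathbf k\oplus\mathcal I$ in $|\mathcal V|$ (see §2). So any isomorphism $\theta:\mathcal V^{\rm B}\to\mathcal V^{\rm DR}$ matching the two ideals induces a map $|\theta|:|\mathcal W^{\rm B}|\to|\mathcal W^{\rm DR}|$.

For $\varepsilon\in\mathbf k$ with $\varepsilon^2=1$, let $\iota_\varepsilon$ be the automorphism that fixes $e_1$ and multiplies $e_0+e_1/2$ by $\varepsilon$. Thus $\iota_{-1}$ exchanges $e_0$ and $-e_0-e_1$.

**Theorem A.** *Let $\theta:\mathcal V^{\rm B}\to\mathcal V^{\rm DR}$ be any isomorphism of complete Hopf algebras with $\theta(\mathcal I^{\rm B})=\mathcal I^{\rm DR}$. Then $|\theta|$ intertwines the harmonic coproducts if and only if*
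$$\theta=\mathrm{Ad}_h\circ\iota_\varepsilon\circ\mathrm{comp}_{(\mu,\Phi)}$$
*with $h$ group-like, $\varepsilon^2=1$ and $(\mu,\Phi)\in\mathsf{DMR}^{\rm DR,B}(\mathbf k)$.*

The hypothesis on ideals only says that $\log\theta(X_1)$ has no linear term in $e_0$. Theorem A goes beyond [EF2, EF3] in three ways:

1. The images of $X_0,X_1$ are not assumed to be conjugate to exponentials of multiples of $e_0,e_1$.
2. No Gamma factor appears in the hypothesis. The regularization relations are part of the conclusion.
3. The coproducts are compared only modulo commutators.

### 1.2. Arbitrary level

Let $G$ be a finite abelian group of order $N$, and let $k$ be a field of characteristic zero. Let $U=k\langle x,x_g:g\in G\rangle$, and let $\mathfrak l=\bigoplus\mathfrak l_n\subset U$ be the free Lie algebra on these generators. The group $G$ acts by $x^g=x$ and $x_h^g=x_{gh}$. Define derivations $d_\psi$ and the Ihara bracket by
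$$d_\psi x=0,\qquad d_\psi x_g=[x_g,\psi^g],\qquad\{\psi,\varphi\}=d_\psi\varphi-d_\varphi\psi+[\psi,\varphi].$$

Following [Y], put $V=U\rtimes G$, $t=x_1$ and $W=k\oplus Vt$. The algebra $W$ is free on the elements $y_{n,g}=x^{n-1}gt$. Its harmonic coproduct is
$$\Delta y_{n,g}=y_{n,g}\otimes1+1\otimes y_{n,g}+\sum_{0<j<n,\ h\in G}y_{j,h}\otimes y_{n-j,g/h}.$$
Let $\lambda:U\to W$ be the linear map that kills words ending in $x$ and satisfies
$$\lambda(x^{n_1-1}x_{g_1}\cdots x^{n_r-1}x_{g_r})=y_{n_1,g_1}y_{n_2,g_2/g_1}\cdots y_{n_r,g_r/g_{r-1}}.$$
For $\psi\in\mathfrak l_n$, put $c_\psi=\frac{(-1)^{n-1}}n(\psi\mid x^{n-1}t)$ if $n\ge2$, and $c_\psi=0$ if $n=1$. Set
$$\psi_*=\lambda(\psi)+c_\psi t^n,\qquad D_\psi=d_\psi+\mathrm{ad}(\psi+c_\psi t^n).$$
Here and below, a $G$-equivariant derivation of $\mathfrak l$ is extended to $V$ by zero on $G$. The derivation $D_\psi$ kills $t$, so it preserves $W$.

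The two infinitesimal stabilizers are defined degree by degree:

- $\psi\in\mathfrak{stab}_W$ if $D_\psi$ is a coderivation of $W$;
- $\psi\in\mathfrak{stab}_M$ if $w\mapsto D_\psi w+w\psi_*$ is a coderivation of $W$.

Taking $w=1$ shows that
$$\psi\in\mathfrak{stab}_M\iff\psi\in\mathfrak{stab}_W\ \text{ and }\ \psi_*\text{ is primitive}.\tag{1}$$
In degrees $n\ge3$, Racinet's Lie algebra $\mathfrak{dmr}_0(G)$ consists of the $\psi$ with $\psi_*$ primitive, and it coincides with $\mathfrak{stab}_M$ [Ra, EF0, Y].

Put $T=\sum_gx_g$. Let $\iota$ be the involutive automorphism of $V$ given by $x\mapsto T-x$, $t\mapsto t$, $g\mapsto g^{-1}$.

**Theorem B.** *Let $G$ be any finite abelian group.*

1. *A $G$-equivariant derivation $D$ of $\mathfrak l$ of degree $n\ge1$ acts on $|W|$ as a coderivation if and only if $D=d_\psi+\mathrm{ad}\,\xi$ with $\psi\in(\mathfrak{stab}_M)_n$ and $\xi\in\mathfrak l_n^G$.*
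2. *$\mathfrak{stab}_M=\mathfrak{stab}_W$.*
3. *For $\psi\in\mathfrak{stab}_M$, the element $\psi-\iota\psi$ is $G$-invariant, and*
$$\sum_g[x_g,\psi^g]+[\psi-\iota\psi,\,T-x]=0.$$

To my knowledge, part 1 is new for every $G$, and parts 2 and 3 are new for $G\neq1$. The inclusion $\subset$ in part 2 is due to Yaddaden [Y], and equality for $G=1$ is [EF3].

For cyclic $G$, part 3 gives the octagon and special derivation conditions in Enriquez's cyclotomic Grothendieck–Teichmüller Lie algebra [En]. For $G=1$ it is due to Schneps [Sc] and Ren [Re]; see also [EF4].

The cyclotomic analogue of (a) is Furusho's theorem that the mixed pentagon equation implies the double shuffle relations [F2]. We show that its converse fails at every level $N\ge2$.

Let $\mathfrak d(N)$ be the part of $\mathfrak{dmr}_0(\mu_N)$ of degree at least 3. Let $\mathfrak d^{\rm dist}(N)$ be the subspace satisfying the distribution relations. Let $\mathfrak m$ be the free Lie algebra with one generator in each degree $3,5,7,\dots$.

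**Theorem C.** *Let $N\ge2$. The solutions of the mixed pentagon equation have codimension at least $\dim[\mathfrak m,\mathfrak m]_w$ in $\mathfrak d(N)_w$. They have codimension at least $\dim[\mathfrak m,[\mathfrak m,\mathfrak m]]_w$ in $\mathfrak d^{\rm dist}(N)_w$.*

The first bound is positive for $w=8$. The second is positive for $w=11$ and all $w\ge13$, and grows exponentially.

Incompleteness of these relations had been found by computation at individual levels. Zhao [Z] found it at $N=4$ and other composite levels. Blümlein, Broadhurst and Vermaseren [BBV] found it at $N=2$, in the same weights 8 and 11. I know of no earlier result for odd primes or for all $N$. In §6.4 we also disprove two conjectures of [Z].

### 1.3. Scope and sources

I do not decide whether inclusion (a) is an equality at level one. By the recent proof of the Deligne–Drinfeld conjecture [OA, W2], that question is equivalent to the completeness of the double shuffle relations for motivic multiple zeta values.

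The proof of Theorem B is self-contained. Theorem A also uses [EF2] and Racinet's theorem. The inputs to Theorem C are stated in §6.

The use of cyclic words was suggested by the Goldman–Turaev description of the Kashiwara–Vergne problem [AKKN]. The coefficients of the polynomials $L,R$ in §3 occur in Racinet's proof; see the appendix of [F1]. The comparison of two antipodes in §4 is used at level one in [Re].

## 2. Preliminaries

Theorem B concerns linear equations over $\mathbb Q$, so in §§2–4 we may take $k=\mathbb C$. For an element $w$ of a bialgebra, write $\partial w=\Delta w-w\otimes1-1\otimes w$.

**Lemma 1.** *Let $a$ be one of the free generators of a free associative algebra $A$.*

1. *The centralizer of $a\otimes1+1\otimes a$ in $A\otimes A$ is $k[a]\otimes k[a]$.*
2. *If $\xi\in A$ contains no monomial $a^j$ with $j\ge0$, and $[a,\xi]$ is a Lie polynomial, then $\xi$ is a Lie polynomial.*
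3. *If $\eta\in aA+Aa$ is a homogeneous Lie polynomial of degree at least 2, then $\eta=[a,\psi]$ for a Lie polynomial $\psi$.*

*Proof.* Fix a word $b_1\cdots b_m$ in the other generators. Identify $a^{i_0}b_1a^{i_1}\cdots b_ma^{i_m}$ with the commutative monomial $a_0^{i_0}\cdots a_m^{i_m}$. On this component, $\mathrm{ad}\,a$ is multiplication by $a_0-a_m$.

On a component of $A\otimes A$, the operator in part 1 is therefore multiplication by $a_0-a_m+a'_0-a'_{m'}$. It is injective unless $m=m'=0$, which proves part 1.

For part 2, use the coproduct that makes the generators primitive. Then $\partial\xi$ commutes with $a\otimes1+1\otimes a$ and has no component in $k[a]\otimes k[a]$. So $\partial\xi=0$.

For part 3, the derivation sending $a$ to 1 and the other generators to 0 kills $\eta$. Hence every component of $\eta$ is invariant under simultaneous translation of the $a_i$. It vanishes for $a_0=a_m=0$, so it vanishes for $a_0=a_m$. Divide by $a_0-a_m$ and apply part 2. ∎

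**Cyclic words.** Put $S=k[x]\otimes k[G]$. Then $V$ is the free product of $S$ and $k[t]$, so $V=\bigoplus_{d\ge0}S(tS)^d$ with $S(tS)^d\cong S^{\otimes(d+1)}$. The formula
$$f_0tf_1\cdots tf_d\longmapsto|(f_df_0t)(f_1t)\cdots(f_{d-1}t)|\qquad(d\ge1),$$
extended by zero on $S$, defines a trace on $V$. It shows that $|W|\to|V|$ is injective, with the same image as $k\oplus VtV$.

Thus the derivations in Theorem B act on $|W|$, and inner derivations of $V$ act by zero. The identification holds over any $\mathbb Q$-algebra and after completion. It passes to the Betti side through $X_i\mapsto e^{e_i}$.

**Generating series.** View $S$ as the algebra of functions of $\alpha=(s,\chi)\in k\times\widehat G$ that are polynomial in $s$, by $(x^jg)(\alpha)=s^j\chi(g)$. Put $o=(0,1)$.

The map $f\otimes w\otimes f'\mapsto ftwf'$ is an isomorphism $S\otimes W\otimes S\to VtV$. So $\xi=\sum ftwf'$ can be identified with the $W$-valued function
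$$\xi(\alpha,\beta)=\sum f(\alpha)\,w\,f'(\beta).$$

Let $p_\chi=N^{-1}\sum_g\chi(g)^{-1}g$. Treating $s$ as an indeterminate and expanding in $s^{-1}$, put
$$\rho_\alpha=Np_\chi(s-x)^{-1},\qquad y_\alpha=\rho_\alpha t=\sum_{n,g}\chi(g)^{-1}y_{n,g}s^{-n},\qquad Y_\alpha=1+y_\alpha .$$
The definition of $\Delta$ becomes $\Delta Y_\alpha=Y_\alpha\otimes Y_\alpha$. For $f\in S$ we have
$$f\rho_\alpha=\rho_\alpha f\in f(\alpha)\rho_\alpha+S[s].\tag2$$
Consequently, for $\xi\in VtV$,
$$\rho_\alpha\,\xi\,\rho_\beta\,t=y_\alpha\,\xi(\alpha,\beta)\,y_\beta+y_\alpha P_1+P_2y_\beta+P_3,\tag3$$
where the $P_i$ are $W$-valued polynomial functions of $\alpha,\beta$. This also holds for $\alpha=\beta$.

The next lemma says that the series $y_\alpha$ behave like new free variables.

**Lemma 2.** *Let $\alpha_i=(s_i,\chi_i)$ for $1\le i\le r$, with independent indeterminates $s_i$ and arbitrary characters $\chi_i$. Let $F$ be the free product of $W$ and $k\langle z_1,\dots,z_r\rangle$. Then the substitution $z_i\mapsto y_{\alpha_i}$ is injective on $(|F|\otimes|F|)[s_1,\dots,s_r]$.*

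*Proof.* Let $P$ be in the kernel. Choose $m$ such that $P$ involves only the $z_i$ and the $y_{n,g}$ with $n\le m$. Let $F_m$ be the free algebra on these generators.

After substituting, set $y_{n,g}=0$ for $n>m+r$. Each $y_{\alpha_i}$ becomes a Laurent polynomial. Evaluate it at $s_i=a_i$, where the $a_i$ are distinct nonzero scalars.

The coefficients of $y_{m+1,1},\dots,y_{m+r,1}$ in the resulting $r$ elements form the invertible matrix $(a_i^{-m-j})$. So these elements, together with the $y_{n,g}$ for $n\le m$, are part of a free generating set of $W$. The resulting homomorphism $F_m\to W$ therefore has a left inverse, and is injective on $|F_m|\otimes|F_m|$.

Thus $P(a_1,\dots,a_r)=0$ on a Zariski dense set, and $P=0$. ∎

We may therefore read identities among such expressions in $|F|\otimes|F|$, with $\Delta z_i=z_i\otimes z_i+z_i\otimes1+1\otimes z_i$. We may then separate terms by their degrees in the $z_i$ in each tensor factor. The same applies to the free generators $Z_i=1+z_i$.

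## 3. Proof of Theorem B, parts 1 and 2

Suppose $\psi\in\mathfrak{stab}_W$. Then $d_\psi$ acts on $|W|$ as a coderivation, because it differs from $D_\psi$ by an inner derivation. With (1), this proves the "if" direction of part 1.

Now let $D$ be a $G$-equivariant derivation of degree $n\ge1$ such that
$$\Delta D=(D\otimes1+1\otimes D)\Delta\quad\text{on }|W|.\tag4$$
Both $Dx$ and $Dt$ are Lie polynomials of degree at least 2, so they lie in $VtV$.

### Step 1. Up to an inner derivation, $Dx=0$

Put $\varphi=Dx$. It commutes with $G$, so $D\rho_\alpha=N^{-1}\rho_\alpha\varphi\rho_\alpha$. Hence
$$D|y_\alpha|=N^{-1}|\rho_\alpha\varphi\rho_\alpha t|+|\rho_\alpha Dt|.$$
By cyclicity and (2), the last term has degree at most one in $y_\alpha$. By (3), the part of degree two is $N^{-1}|y_\alpha^2\,\varphi(\alpha,\alpha)|$.

Apply (4) to $|y_\alpha|$ and take the component of bidegree $(2,2)$ in $z$. The right side has no such component. On the left it is
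$$N^{-1}\sum|z^2w'|\otimes|z^2w''|,\qquad\text{where }\ \Delta\varphi(\alpha,\alpha)=\sum w'\otimes w''.$$
The map $w\mapsto|z^2w|$ is injective on $W$, so $\varphi(\alpha,\alpha)=0$.

Since $\varphi$ commutes with $G$, we also have $\varphi(\alpha,\beta)=0$ whenever $\alpha$ and $\beta$ have different characters. Therefore
$$\varphi(\alpha,\beta)=(s_\beta-s_\alpha)\,\xi(\alpha,\beta)$$
for some $\xi\in VtV$ commuting with $G$. This says that $\varphi=[\xi,x]$.

The operator $\mathrm{ad}\,x$ is injective on $VtV$ and preserves each summand $Ug$ of $V$. So $\xi\in U$, and Lemma 1(2) gives $\xi\in\mathfrak l^G_n$. Replacing $D$ by $D-\mathrm{ad}\,\xi$, we may assume $D(S)=0$.

### Step 2. $D=d_\psi$ for some $\psi$

Put $\eta=Dt$. Take four variables $\alpha_1,\dots,\alpha_4$. For $I\subset\{1,2,3,4\}$, let $y_I$ be the product of the $y_{\alpha_i}$, $i\in I$, in increasing order. Then
$$\Delta|y_{1234}|=\sum_{I\cup J=\{1,2,3,4\}}|y_I|\otimes|y_J|.$$

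If $\#I\ge2$, then $D|y_I|$ is a sum over the cyclically consecutive pairs $(i,j)$ of $I$. The term for $(i,j)$ is obtained by replacing $y_{\alpha_i}y_{\alpha_j}$ with $\rho_{\alpha_i}\eta\rho_{\alpha_j}t$. By (3), this term comes from an $|F|$-valued function of $\alpha_i$ and $\alpha_j$ alone. For every $I$, the expression for $D|y_I|$ involves no $z_l$ with $l\notin I$.

Apply (4) to $|y_{1234}|$. Take the component whose first factor contains exactly $z_1,z_3,z_4$ and whose second factor contains exactly $z_1,z_2,z_3,z_4$. On the right, this forces $J=\{1,2,3,4\}$, and $I=J$ or $I=\{1,3,4\}$.

With one exception, every contribution on either side belongs to one of the pairs $(1,2),(2,3),(3,4),(4,1)$. Such a contribution is independent of $\alpha_1$ or independent of $\alpha_3$. The exception is the pair $(1,3)$ in $I=\{1,3,4\}$, which contributes
$$|z_1\,\eta(\alpha_1,\alpha_3)\,z_3z_4|\otimes|z_1z_2z_3z_4|.$$

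The identity holds for all choices of the four characters. Taking its mixed difference in $\alpha_1$ and $\alpha_3$ gives
$$\eta(\alpha,\beta)-\eta(\alpha,o)-\eta(o,\beta)+\eta(o,o)=0 .$$
Hence $\eta\in Vt+tV$. As $\eta\in U$, it lies in $Ut+tU$. Lemma 1(3) gives $\eta=[t,\psi]$ with $\psi\in\mathfrak l_n$. By equivariance, $D=d_\psi$.

### Step 3. The action on $Y_\alpha$

It remains to show that if $d_\psi$ satisfies (4), then $\psi\in\mathfrak{stab}_M$. This will prove both parts 1 and 2.

The element $x$ lies in $\mathfrak{stab}_M$, since $D_x=0$ and $x_*=0$. So we may assume $\psi=\sum ftwf'\in VtV$. Define polynomial functions with values in the augmentation ideal $W^+$ by
$$L(\alpha)=\sum f'(\alpha)\,ftw,\qquad R(\alpha)=\sum f(\alpha)\,wf't.$$
Substituting $x_g=gtg^{-1}$ shows that $L(o)=\lambda(\psi)$.

The derivation $D'=d_\psi+\mathrm{ad}\,\psi$ acts on $|W|$ in the same way as $d_\psi$. It satisfies $D't=0$ and $D'f=[\psi,f]$ for $f\in S$. So it preserves $W$, and (2) gives
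$$D'Y_\alpha=\psi\rho_\alpha t-\rho_\alpha\psi t=L(\alpha)Y_\alpha-Y_\alpha R(\alpha)+\Pi(\alpha)$$
with $\Pi$ polynomial.

Put $\Theta=\Delta D'-(D'\otimes1+1\otimes D')\Delta$. This is a derivation $W\to W\otimes W$ along $\Delta$. Omitting the argument $\alpha$, we have
$$\Theta Y=\partial L\,(Y\otimes Y)-(Y\otimes Y)\,\partial R+\Delta\Pi-\Pi\otimes Y-Y\otimes\Pi .$$

By (4), the image of $\Theta(Y_{\alpha_1}Y_{\alpha_2})$ in $|W|\otimes|W|$ is zero. Consider its component with only $Z_2$ in the first factor and both $Z_1,Z_2$ in the second. That component is $-|\Pi(\alpha_1)Z_2|\otimes|Z_1Z_2|$. Hence
$$\Pi=0.\tag5$$

What remains is the image in $|F|\otimes|F|$ of
$$\bigl(\partial L(\alpha_1)-\partial R(\alpha_2)\bigr)(Z_1Z_2)^{\otimes2}+\bigl(\partial L(\alpha_2)-\partial R(\alpha_1)\bigr)(Z_2Z_1)^{\otimes2}.$$
Both coefficients lie in $W^+\otimes W^+$. The maps $w\mapsto|wZ_1Z_2|$ and $w\mapsto|wZ_2Z_1|$ are injective on $W^+$, and their images meet only in zero. So both coefficients vanish. Thus there is a single element $C\in W^+\otimes W^+$ with
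$$\partial L(\alpha)=\partial R(\beta)=C\quad\text{for all }\alpha,\beta .$$

### Step 4. The regularization term is forced

We now have $\Theta Y_\alpha=[C,\Delta Y_\alpha]$, so $\Theta w=[C,\Delta w]$ for all $w\in W$. The free generator $t=y_{1,1}$ is primitive and killed by $D'$, so $\Theta t=0$. Lemma 1(1) gives $C\in k[t]\otimes k[t]$.

The map $e:W\to k[t]$ with $e(y_{j,g})=\delta_{g,1}t^j/j!$ is a Hopf algebra retraction. By homogeneity,
$$C=(e\otimes e)C=\partial\bigl(e(L(o))\bigr)=-c\,\partial(t^n)$$
for a scalar $c$. For $n=1$ we take $c=0$. It follows that
$$\tilde L(\alpha)=L(\alpha)+ct^n\quad\text{and}\quad\tilde R(\alpha)=R(\alpha)+ct^n\quad\text{are primitive.}\tag6$$

For $n\ge2$, we determine $c$ by mapping $W$ to the Hopf algebra of symmetric functions. Send $y_{j,g}$ to $\delta_{g,1}\mathsf e_j$, where $\mathsf e_j$ is the elementary symmetric function. The image of $\tilde L(o)$ is primitive, so it is a multiple of the power sum
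$$\mathsf p_n=\mathsf e_1^n+\dots+(-1)^{n-1}n\,\mathsf e_n .$$
Its coefficient of $\mathsf e_n$ is $(\psi\mid x^{n-1}t)$. Its coefficient of $\mathsf e_1^n$ is $c$, because $(\psi\mid t^n)=0$. Therefore $c=c_\psi$.

So $\psi_*=\tilde L(o)$ is primitive. Moreover, by (5),
$$D_\psi Y_\alpha=\tilde L(\alpha)Y_\alpha-Y_\alpha\tilde R(\alpha).\tag7$$
By (6) and (7), $D_\psi$ is a coderivation of $W$. Now (1) gives $\psi\in\mathfrak{stab}_M$. ∎

## 4. Proof of Theorem B, part 3

We show that $D_\psi$ commutes with $\iota$. This is clear for $\psi=x$. So let $\psi\in VtV$ be homogeneous, and use the notation of §3. For $\alpha=(s,\chi)$, put $\bar\alpha=(-s,\chi^{-1})$.

We have $p_\chi T=Np_\chi tp_\chi$, and the resolvent identity
$$(s-x)^{-1}-(s-x+T)^{-1}=(s-x)^{-1}T(s-x+T)^{-1}.$$
Together they give $Y_\alpha^{-1}=1-Np_\chi(s-x+T)^{-1}t$. Hence
$$\iota(Y_\alpha)=Y_{\bar\alpha}^{-1}.\tag8$$
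In particular, $\iota$ is a Hopf algebra automorphism of $W$.

Let $\mathsf a$ be the anti-automorphism of $V$ with $x\mapsto-x$, $t\mapsto-t$, $g\mapsto g^{-1}$. Since $\psi$ is a Lie polynomial, $\mathsf a\psi=-\psi$.

Let $\mathsf b$ be the anti-automorphism of $W$ with $\mathsf b(ft)=-\mathsf a(f)t$ for $f\in S$. Then $\mathsf bY_\alpha=Y_{\bar\alpha}$. So $\mathsf b$ preserves $\Delta$, and by (8) the composite $\iota\mathsf b$ is the antipode of $W$.

We have $(\mathsf af)(\bar\alpha)=f(\alpha)$ for $f\in S$. Checking on a word $f_0t\cdots tf_d$ shows that $\mathsf b$ sends the function $L$ of any element, evaluated at $\alpha$, to the function $R$ of its image under $\mathsf a$, evaluated at $\bar\alpha$. Thus $\mathsf bL(\alpha)=-R(\bar\alpha)$, and
$$\mathsf b\tilde L(\alpha)+\tilde R(\bar\alpha)=c\,(1+(-1)^n)\,t^n.$$
The left side is primitive, and $t^n$ is not primitive for $n\ge2$. So both sides vanish.

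Apply $\iota$, and use that the antipode is $-1$ on primitive elements. This gives $\iota\tilde R(\bar\alpha)=\tilde L(\alpha)$, and therefore also $\iota\tilde L(\bar\alpha)=\tilde R(\alpha)$. By (7) and (8),
$$\iota D_\psi\iota(Y_\alpha)=\iota\bigl(\tilde R(\bar\alpha)Y_{\bar\alpha}^{-1}-Y_{\bar\alpha}^{-1}\tilde L(\bar\alpha)\bigr)=\tilde L(\alpha)Y_\alpha-Y_\alpha\tilde R(\alpha)=D_\psi Y_\alpha .$$

So $D_\psi$ and $\iota$ commute on $W$. Both commute with right multiplication by $t$, which embeds $V$ in $W$. Hence they commute on $V$.

Since $\iota t=t$, the derivation $D'=d_\psi+\mathrm{ad}\,\psi$ also commutes with $\iota$. Evaluating $D'\iota=\iota D'$ at $g^{-1}$ gives $[\psi,g]=[\iota\psi,g]$. Evaluating at $x$ gives $d_\psi T+[\psi,T-x]=[\iota\psi,T-x]$. These are the two assertions. ∎

## 5. Proof of Theorem A

Here $G=1$, $x=e_0$ and $t=-e_1$. For $\mu\in\mathbf k^\times$ and $g\in\mathsf{DMR}_0(\mathbf k)$, let $\mathrm{aut}_{(\mu,g)}$ be the automorphism $e_0\mapsto\mu ge_0g^{-1}$, $e_1\mapsto\mu e_1$. We use two known facts.

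- $\mathsf{DMR}_0$ is a prounipotent group whose Lie algebra is the completion of $\mathfrak{dmr}_0$. The $\mathrm{aut}_{(\mu,g)}$ form a group. It acts transitively, by composition, on the nonempty set of $\mathrm{comp}_{(\mu,\Phi)}$ with $(\mu,\Phi)\in\mathsf{DMR}^{\rm DR,B}(\mathbf k)$ ([Ra, Théorème I], [EF2, §2.4]).
- Up to inner automorphisms, all these maps intertwine the harmonic coproducts on the algebras $\mathcal W$ ([EF2, Theorem 3.1]).

The "if" direction follows from the second fact and (8), since $\mathbf k$ is a product of two rings on which $\varepsilon=1$ and $\varepsilon=-1$.

For the converse, compose $\theta$ with the inverse of one such comparison isomorphism. We obtain a Hopf automorphism $\tau$ of $\mathcal V^{\rm DR}$ preserving $\mathcal I^{\rm DR}$ and the coproduct of $|\mathcal W^{\rm DR}|$. We must show that $\tau=\mathrm{Ad}_h\circ\iota_\varepsilon\circ\mathrm{aut}_{(\mu,g)}$.

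**The linear part.** The coproduct is graded, so the linear part $\tau_0$ of $\tau$ also preserves it. After composing with a scaling, we may assume $\tau_0t=t$. Put $v=x-t/2$ and write $\tau_0v=\varepsilon v+bt$. The cyclic words
$$|y_2-\tfrac12y_1^2|=|vt|,\qquad|y_3-y_1y_2+\tfrac13y_1^3|=|v^2t|+\tfrac1{12}|t^3|$$
are primitive, while no nonzero multiple of $|t^2|$ or $|t^3|$ is primitive. The first forces $b=0$. The second then forces $\varepsilon^2=1$. After composing with $\iota_\varepsilon$, we may assume $\tau_0=\mathrm{id}$.

**The unipotent part.** Suppose $\tau-\mathrm{id}$ raises degrees by at least $n$. Its component of degree $n$ is a derivation of $\mathfrak l\otimes\mathbf k$ satisfying (4). Equation (4) is linear over $\mathbb Q$. So by Theorem B this derivation is $d_\psi+\mathrm{ad}\,\xi$ with $\psi\in(\mathfrak{stab}_M)_n\otimes\mathbf k$.

We may take $\psi\in\mathfrak{dmr}_0\otimes\mathbf k$:

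- For $n=1$, $d_\psi$ is inner, so we may take $\psi=0$.
- For $n=2$, $\psi=0$. Indeed, $[x,t]$ has $L=-R=y_2-sy_1$. Then $LY-YR$ contains $-2sy_1$, whereas $D'Y$ has only negative powers of $s$. This contradicts (5).
- For $n\ge3$, $\psi_*$ is primitive, so $\psi\in\mathfrak{dmr}_0\otimes\mathbf k$.

Choose $g\in\mathsf{DMR}_0(\mathbf k)$ with $g\equiv1+\psi$ modulo degrees above $n$. Then $\mathrm{Ad}_{\exp(\xi-\psi)}\circ\mathrm{aut}_{(1,g)}$ preserves the coproduct on cyclic words and agrees with $\tau$ through order $n$. Dividing $\tau$ by it increases $n$.

The automorphisms $\mathrm{Ad}_h\circ\mathrm{aut}_{(1,g)}$ form a group, and the successive products of the corrections converge degree by degree. So $\tau$ belongs to this group. ∎

## 6. Proof of Theorem C

We work over $\mathbb C$, which does not affect dimensions. Write $\mathfrak l(M)$ for $\mathfrak l$ when $G=\mu_M$. Fix a prime $p\mid N$ and an element $\zeta\in\mu_p\setminus\{1\}$.

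### 6.1. A consequence of the mixed pentagon

Enriquez's Lie algebra $\mathfrak t_{4,N}$ [En] has generators $t^{1i}$ and $t^{ij}_g=t^{ji}_{1/g}$, for distinct $i,j\in\{2,3,4\}$ and $g\in\mu_N$. Put $T^{ij}=\sum_gt_g^{ij}$. For distinct $i,j,l$, the relations are
$$[t^{ij}_g,\,t^{il}_{gh}+t^{jl}_h]=[t^{1i}+t^{1j}+T^{ij},\,t^{ij}_g]=[t^{1i},\,t^{1j}+T^{ij}]=[t^{1i},\,t^{jl}_g]=0.$$
Write $\psi[A;B_g]$ for the value of $\psi$ at $x=A$, $x_g=-B_g$. The mixed pentagon equation requires a Lie polynomial $\varphi$, of the same degree as $\psi$, such that
$$\begin{aligned}&\psi[t^{12};t^{23}_g+t^{24}_g]+\psi[t^{13}+T^{23};t^{34}_g]\\&\qquad=\varphi(t^{23}_1,t^{34}_1)+\psi[t^{12}+t^{13}+T^{23};t^{24}_g+t^{34}_g]+\psi[t^{12};t^{23}_g].\end{aligned}$$

Map $\mathfrak t_{4,N}$ to the free Lie algebra on $a,b$ by
$$t^{23}_\zeta\mapsto a+b,\qquad t^{24}_\zeta\mapsto-b,\qquad t^{34}_1\mapsto-a,$$
sending every other generator to zero.

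To check the relations, put $(g_2,g_3,g_4)=(\zeta,1,1)$. Then $t^{ij}_g$ survives exactly when $g=g_i/g_j$. If $t_g^{ij}$ survives, then $t^{il}_{gh}$ and $t^{jl}_h$ either both survive or both vanish. Since the three surviving images sum to zero, the first relation holds. The others are immediate.

In degrees at least 2, only the second term on each side of the pentagon survives. So every solution is killed by the linear map
$$\kappa(\psi)=\psi\big|_{x=a+b,\ x_1=a}\ -\ \psi\big|_{x=a+b,\ x_1=a,\ x_\zeta=b},\tag9$$
where the unlisted generators are set to zero. For iterated integrals, this is the change of variable $z\mapsto(1-\zeta)z/(1-\zeta z)$.

It suffices to bound the rank of $\kappa$ from below.

### 6.2. Changing the level

For $d\mid M$, define Lie homomorphisms $r_d,\pi_d:\mathfrak l(M)\to\mathfrak l(M/d)$ and $u_d:\mathfrak l(M/d)\to\mathfrak l(M)$ as follows (compare [Ra]):

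- $r_d$ fixes $x$ and the $x_g$ with $g\in\mu_{M/d}$, and kills the other $x_g$;
- $\pi_d(x)=dx$ and $\pi_d(x_g)=x_{g^d}$;
- $u_d(x)=x$ and $u_d(x_h)=\sum_{g^d=h}x_g$.

In degrees at least 2, the distribution relations are $\pi_d\psi=r_d\psi$ for all $d\mid M$.

By [Ra], $\mathfrak d(M)$ is closed under the Ihara bracket. The *depth* of a word is its total degree in the $x_g$. Let $\mathfrak a(M)\subset\mathfrak d(M)$ consist of the elements with no depth-one part. It contains $\{\mathfrak d(M),\mathfrak d(M)\}$.

**Lemma 3.**

1. *The maps $r_d,\pi_d,u_d$ preserve Ihara brackets and the spaces $\mathfrak a$.*
2. *The maps $r_d$ and $\pi_e$ commute when the composites are defined. For a prime $\ell\ne p$, both $r_\ell$ and $\pi_\ell$ commute with $u_p$.*
3. *In degree $w$, we have $\pi_du_d=d^w$, and $p^w-r_pu_p$ is invertible.*

*Proof.* Each of the three maps $f$ satisfies $fd_\psi=d_{f\psi}f$ on generators. So it preserves the Ihara bracket. Under $\lambda$, the three maps correspond to the algebra homomorphisms
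$$y_{n,g}\mapsto\mathbf 1_{g\in\mu_{M/d}}\,y_{n,g},\qquad y_{n,g}\mapsto d^{\,n-1}y_{n,g^d},\qquad y_{n,h}\mapsto\sum_{g^d=h}y_{n,g}.$$
The formula for $\Delta y_{n,g}$ shows that these are Hopf algebra maps. They preserve depth, and $\psi_*=\lambda(\psi)$ when $\psi$ has no depth-one part. This proves part 1.

Part 2 and the first assertion of part 3 are checked on generators.

Finally, $r_pu_p$ fixes $x$. On the span of the $x_h$, it is the pullback of functions by the self-map $g\mapsto g^p$ of the finite set $\mu_{M/p}$. It therefore has only finitely many distinct powers. So its eigenvalues in any degree are zero or roots of unity, and $p^w$ is not among them. ∎

Since $r_{de}=r_dr_e$ and $\pi_{de}=\pi_d\pi_e$, part 2 shows that the distribution relations need only be checked for prime $d$. It also shows that each $r_d$ preserves them.

We need one more known fact. *There are elements $\nu_n\in\mathfrak d^{\rm dist}(N)_n$, for odd $n\ge3$, whose restrictions $\sigma_n=r_N\nu_n$ freely generate a Lie algebra under the Ihara bracket.*

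We recall the construction, which is Drinfeld's [Dr]. Let $\Phi_N$ be the generating series of the multiple polylogarithm values of level $N$. Both $\Phi_N$ and $\overline{\Phi_N}(-x,-x_g)$ satisfy the double shuffle and distribution relations, with the same torsor parameter. By [Ra, Théorème I], they differ by the exponential of an element $\sum\nu_n$ of Racinet's Lie algebra $\mathfrak{dmrd}_0$.

For odd $n\geq 3$, the restrictions $r_N\nu_n$ are Drinfeld's elements of $\mathfrak{grt}_1$, with depth-one coefficient $\pm2\zeta(n)$. They generate a free Lie algebra by Brown's theorem [Br]; see also [W1]. We identify $\mathfrak m$ with this Lie algebra.

### 6.3. The construction

**The first bound.** Let $\varphi\in\{\mathfrak m,\mathfrak m\}\subset\mathfrak a(1)$. By Lemma 3, the element $u_N\varphi=\varphi(x,\sum_gx_g)$ lies in $\mathfrak d(N)$. By (9),
$$\kappa(u_N\varphi)=\varphi(a+b,a)-\varphi(a+b,a+b)=\varphi(a+b,a).$$
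This is injective in $\varphi$, which proves the first bound.

**Restoring the distribution relations.** Take homogeneous elements $\nu'\in\mathfrak m$ and $\xi'\in\{\mathfrak m,\mathfrak m\}$, of degrees $m$ and $n$. Put $w=m+n$. Lift them to the same bracket expressions $\nu,\xi$ in the $\nu_j$. Then $\nu,\xi\in\mathfrak d^{\rm dist}(N)$ and $\xi\in\mathfrak a(N)$. Define
$$\psi_0=\{\nu,\,u_pr_p\xi\},\qquad\eta=(p^w-r_pu_p)^{-1}(r_p-\pi_p)\psi_0,\qquad\psi=\psi_0+u_p\eta .$$
By Lemma 3, we have $\psi_0\in\mathfrak a(N)$, $\eta\in\mathfrak a(N/p)$ and $\psi\in\mathfrak a(N)$. Moreover,
$$(\pi_p-r_p)\psi=(\pi_p-r_p)\psi_0+(p^w-r_pu_p)\eta=0.$$

Let $\ell\neq p$ be a prime dividing $N$. The homomorphisms $\pi_\ell$ and $r_\ell$ agree on $\nu$ and $\xi$, and they commute with $r_p,\pi_p,u_p$. So they agree on $\psi_0$, on $\eta$ and on $\psi$. Therefore $\psi\in\mathfrak d^{\rm dist}(N)$.

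**The first term of $\kappa(\psi)$.** Restrict to level $p$. Put $\bar\psi=r_{N/p}\psi$, $\bar\nu=r_{N/p}\nu$ and $\eta'=r_{N/p}\eta\in\mathfrak l(1)$. With $T=\sum_{g\in\mu_p}x_g$, we have
$$\bar\psi=\{\bar\nu,\ \xi'(x,T)\}+\eta'(x,T).\tag{10}$$
Both $\bar\psi$ and $\bar\nu$ satisfy the distribution relation. Applying $r_p$ and $\pi_p$ to (10) gives
$$r_N\psi=\{\nu',\xi'\}+\eta'=p^n\{\nu',\xi'\}+p^w\eta'.$$
Eliminating $\eta'$, we obtain
$$r_N\psi=\frac{p^w-p^n}{p^w-1}\,\{\nu',\xi'\}.\tag{11}$$

**The second term of $\kappa(\psi)$.** Let $K\subset\mathfrak l(p)$ be the ideal generated by $x-T$. The second substitution in (9) factors through $\mathfrak l(p)/K$. We show that $\bar\psi\in K$.

Put $\mathfrak f'=[\mathfrak l(1),\mathfrak l(1)]$ and $\mathfrak f''=[\mathfrak f',\mathfrak f']$. We first recall why $\{\mathfrak f',\mathfrak f'\}\subset\mathfrak f''$. The quotient $\mathfrak f'/\mathfrak f''$ is generated by $[x,t]$ over the commuting operators $X=\mathrm{ad}\,x$ and $Y=\mathrm{ad}\,t$. Suppose $\varphi\equiv P(X,Y)[x,t]$. Then $d_\varphi$ commutes with $X$ and $Y$ on this quotient, and $d_\varphi[x,t]=[x,[t,\varphi]]$. So $d_\varphi$ acts as multiplication by $XYP$. It follows that $d_\varphi\varphi'\equiv d_{\varphi'}\varphi$, as required.

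In particular, $\xi'\in\mathfrak f''$. The substitution $t\mapsto T$ maps $\mathfrak f'$ into $K$. So $\eta'(x,T)\in K$, and the $\mu_p$-invariant element $\omega=\xi'(x,T)$ lies in $[K,K]$.

Any derivation maps $[K,K]$ into $K$, so $d_{\bar\nu}\omega\in K$. The derivation $d_\omega$ maps every generator into $K$, so $d_\omega\bar\nu\in K$. Also $[\bar\nu,\omega]\in K$. By (10), $\bar\psi\in K$.

Together with (11), this gives
$$\kappa(\psi)=\frac{p^w-p^n}{p^w-1}\,\{\nu',\xi'\}(a+b,a).$$
The scalar is nonzero, and the brackets $\{\nu',\xi'\}$ span $\{\mathfrak m,\{\mathfrak m,\mathfrak m\}\}_w$. This proves the second bound. ∎

### 6.4. Multiple polylogarithms at roots of unity

Zhao [Z] calls a relation *standard* if it follows from the regularized double shuffle, regularized distribution and weight-one relations, allowing multiplication by other values.

**Corollary D.** *Let $N\ge2$.*

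1. *There is a non-standard $\mathbb Q$-linear relation of weight 11 among the multiple polylogarithm values of level $N$.*
2. *Some weight 8 distribution relation, expressing a multiple zeta value through values of level $N$, is not in the ideal generated by the regularized double shuffle relations of level $N$.*

*Proof.* Take $\psi\in\mathfrak d^{\rm dist}(N)_{11}$ with $\kappa(\psi)\ne0$. Over $\mathbb C[\delta]/(\delta^2)$, the series $1+\delta\psi$ satisfies all standard relations.

The series $\Phi_N$, together with its restriction to level one, satisfies the group-like mixed pentagon equation [En]. The weight 11 coefficients of that equation are polynomial relations over $\mathbb Q$. By §6.1, $1+\delta\psi$ violates one of them. The shuffle relations turn it into a linear relation. This proves part 1.

For part 2, put $\varphi=\{\sigma_3,\sigma_5\}$. The series $1+\delta\,u_N\varphi$ satisfies the regularized double shuffle relations. However, $\pi_Nu_N\varphi=N^8\varphi$ and $r_Nu_N\varphi=\varphi$. These differ on the smallest word occurring in $\varphi$, for the order $x<t$. That word is Lyndon, so it begins with $x$ and ends with $t$, and its value converges. ∎

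Part 2 disproves two conjectures stated in the arXiv version of [Z]. One asserts that these distribution relations follow from the regularized double shuffle relations. The other asserts that the regularized double shuffle relations and their multiples give all linear relations at level 3.
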